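\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\usepackage[square,numbers,sort&compress]{natbib}
\allowdisplaybreaks
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\def\PT{$\mathcal{P}\mathcal{T}$}
\def\eref#1{(\ref{#1})}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Regularity and collapse of arbitrary-order rational solitons of the discrete \PT-symmetric nonlocal nonlinear Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rational solitons of arbitrary order $N$ of the defocusing discrete parity-time-symmetric nonlocal nonlinear Schr\"{o}dinger equation, on a plane wave of amplitude $0<c<1$, $c\neq\sqrt3/2$. For any values of the other parameters, they are globally bounded precisely when one real parameter avoids a closed countable set. This set is a single point for $N=1$, but it is infinite, with a cubic counting function, for $N\ge2$. Each bounded solution resolves into $2\lfloor (N+1)/2\rfloor$ dark or antidark solitons. Finally, every one of these solutions, and the modulationally stable background itself, is unstable by collapse: an arbitrarily small change of the initial value at finitely many sites produces blow-up in finite time.
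\end{abstract}

\section{Introduction}

The study of parity-time (\PT) symmetry goes back to the 1998 work of Bender and Boettcher on non-Hermitian Hamiltonians with real spectra~\cite{BB}. Fifteen years later, Ablowitz and Musslimani~\cite{AM13} brought this symmetry into soliton theory through the nonlocal nonlinear Schr\"{o}dinger (NNLS) equation
\begin{align}
\mi\,q_t(x,t)=q_{xx}(x,t)\pm2\,q^2(x,t)\,q^*(-x,t). \label{CNLS}
\end{align}
Explicit solutions of Eq.~\eref{CNLS} are often singular, and Genoud~\cite{Genoud} used them to prove that the zero solution of the focusing equation is unstable by blow-up. For the defocusing equation, rational solitons on a plane wave were constructed in Refs.~\cite{LXM,WYY}. Their large-time behavior was derived for the orders $1\le N\le4$ in Ref.~\cite{Xu21}.

This letter concerns the defocusing discrete NNLS equation~\cite{AM14}
\begin{align}
\mi\,\frac{dQ_n}{dt}=Q_{n+1}-2\,Q_n+Q_{n-1}-Q_nQ_{-n}^*(Q_{n+1}+Q_{n-1}),\quad n\in\mathbb Z, \label{DNLS}
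\end{align}
whose inverse scattering theory has been developed for both zero and nonzero backgrounds~\cite{AM14,ALM,LGZ,XX}. Xu et al.~\cite{Xu17} constructed its $N$-fold Darboux transformation and obtained the first-order rational solution. They showed that this solution is nonsingular except at one value of a real parameter, and they found its five interaction patterns. They left open the stability of the rational solitons and the dynamics at higher order. Determinant solutions of arbitrary size on nonzero backgrounds have since been given by Deng et al.~\cite{Deng}. For the local Ablowitz--Ladik lattice, rogue waves of all orders were found by Ohta and Yang~\cite{OY14}, and blow-up in the defocusing case has recently been studied in Ref.~\cite{Hennig}. To our knowledge, neither the regularity at general order nor the nonlinear stability of the rational solitons of Eq.~\eref{DNLS} has been settled.

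We address both questions. Section~2 puts the rational solutions in a convenient Gram form, by a variant of the method of Ref.~\cite{OY14}; the existence of such determinants is not claimed as new. The main results are in Section~3. Theorem~\ref{T2} gives the soliton resolution at every order, uniformly on the lattice. Theorem~\ref{T3} describes the set of parameters for which the solution is bounded. Theorem~\ref{T4} proves that all the bounded solutions, including those of Ref.~\cite{Xu17}, collapse under arbitrarily small perturbations of finite support.

\section{Rational solutions of Eq.~\eref{DNLS}}

With $R_n=Q_{-n}^*$ and $\rho_n=1-Q_nR_n$, Eq.~\eref{DNLS} is a reduction of the system
\begin{align}
\mi\,\dot Q_n=\rho_n(Q_{n+1}+Q_{n-1})-2Q_n,\qquad -\mi\,\dot R_n=\rho_n(R_{n+1}+R_{n-1})-2R_n, \label{AL}
\end{align}
where the dot denotes $d/dt$. System~\eref{AL} is equivalent to $\dot U_n=V_{n+1}U_n-U_nV_n$, with
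\begin{align}
U_n=\begin{pmatrix} z&Q_n\\ R_n&z^{-1}\end{pmatrix},\quad
V_n=\mi\begin{pmatrix} Q_nR_{n-1}-\frac12(z-z^{-1})^2& z^{-1}Q_{n-1}-zQ_n\\ z^{-1}R_n-zR_{n-1}& \frac12(z-z^{-1})^2-R_nQ_{n-1}\end{pmatrix}. \label{Lax}
\end{align}
It also implies
\begin{align}
\dot\rho_n=\mi\,\rho_n\big[R_n(Q_{n+1}+Q_{n-1})-Q_n(R_{n+1}+R_{n-1})\big]. \label{rho}
\end{align}
We take the background $Q_n=c\,\me^{2\mi c^2t}$ and write
\begin{align*}
c=\cos\varphi,\quad s=\sin\varphi,\quad v=\sin2\varphi\qquad(0<\varphi<\pi/2).
\end{align*}
This background is modulationally stable. Indeed, a linear wave with wave number $\mu$ has the real frequencies $\pm\sqrt{\Delta(\Delta+4c^2)}$, where $\Delta=4s^2\sin^2(\mu/2)$.

Fix $N\ge1$, $M=N(N+1)/2$, and parameters $b,\gamma_1\in\mathbb R$ and $\gamma_3,\gamma_5,\dots,\gamma_{2N-1}\in\mathbb C$. For $x\in\mathbb C$, $t\in\mathbb R$, $k\in\mathbb Z$ and odd $j\le 2N-1$, put
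\begin{align}
\alpha_j=\gamma_j+2\Big(vt+\frac xj\Big)\cos j\varphi-\frac{2\mi k}{j}\sin j\varphi,\quad
\beta_j=\gamma_j^*+2\Big(vt-\frac xj\Big)\cos j\varphi-\frac{2\mi k}{j}\sin j\varphi. \label{times}
\end{align}
Define $h_m$ by $\sum_{m\ge0}h_m(\alpha)p^m=\exp\sum_{j\ \mathrm{odd}}\alpha_jp^j$, with $h_m=0$ for $m<0$, and let
\begin{align}
\tau_k(x,t)=\det\Big(\sum_{r=0}^{2N-1}h_{2l-1-r}(\alpha)\,h_{2m-1-r}(\beta)\Big)_{1\le l,m\le N}. \label{tau}
\end{align}
The determinant is symmetric in $\alpha$ and $\beta$, so that
\begin{align}
\tau_k(x,t)^*=\tau_{-k}(-x^*,t). \label{sym}
\end{align}
It also obeys the bilinear equations (see Appendix A)
\begin{subequations}\label{bil}
\begin{align}
&s^2\,\tau_k(x+1)\tau_k(x-1)+c^2\,\tau_{k+1}\tau_{k-1}=\tau_k^2, \label{bila}\\
&\mi(\tau_k\dot\tau_{k+1}-\tau_{k+1}\dot\tau_k)=s^2\big[\tau_{k+1}(x+1)\tau_k(x-1)+\tau_{k+1}(x-1)\tau_k(x+1)-2\tau_{k+1}\tau_k\big]. \label{bilb}
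\end{align}
\end{subequations}

\begin{theorem}\label{T1}
Eq.~\eref{DNLS} has the $N$th-order rational solution
\begin{align}
Q_n(t)=c\,\me^{2\mi c^2t}\,q(n+\mi b,t),\qquad q=\tau_1/\tau_0. \label{sol}
\end{align}
For this solution, with $x=n+\mi b$,
\begin{align}
\rho_n=s^2\,\tau_0(x+1)\tau_0(x-1)/\tau_0(x)^2. \label{rhotau}
\end{align}
\end{theorem}

\begin{proof}
By Eq.~\eref{sym}, $R_n=c\,\me^{-2\mi c^2t}\tau_{-1}/\tau_0$ at $x=n+\mi b$. Eq.~\eref{bila} then gives Eq.~\eref{rhotau}. Dividing Eq.~\eref{bilb} with $k=0$ by $\tau_0^2$ yields $\mi\dot q=\rho_n[q(x+1)+q(x-1)]-2s^2q$, which is Eq.~\eref{DNLS}.
\end{proof}

Introduce the characteristic variables
\begin{align*}
\xi=\gamma_1+2c(vt+x),\qquad \eta=\gamma_1+2c(vt-x),
\end{align*}
so that $\alpha_1=\xi-2\mi ks$ and $\beta_1=\eta-2\mi ks$. For $N=1$ we have $\tau_k=1+\alpha_1\beta_1$. This is the rational solution of Ref.~\cite{Xu17}, whose parameters are $\theta=\pi/2-\varphi$ and $K=-\gamma_1/(2c)-\mi b$. Its nonsingularity condition reads $b\ne0$. For $N=2$,
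\begin{align}
\tau_k=\big(\tfrac13\alpha_1^3-\alpha_3\big)\big(\tfrac13\beta_1^3-\beta_3\big)+(1+\alpha_1\beta_1)^2. \label{N2}
\end{align}

As in Ref.~\cite{OY12}, we expand the determinant by the Cauchy--Binet formula:
\begin{align}
\tau_k=\sum_{0\le\nu_1<\dots<\nu_N\le2N-1}\Theta_\nu(\alpha)\,\Theta_\nu(\beta),\qquad \Theta_\nu=\det\big(h_{2l-1-\nu_m}\big)_{1\le l,m\le N}. \label{CB}
\end{align}
If $\alpha_j$ is given the weight $j$, then $\Theta_\nu(\alpha)$ is homogeneous of weight $M-|\nu|$, where $|\nu|=\sum_m(\nu_m-m+1)$. One of the terms is $\Theta_{(1,3,\dots,2N-1)}=1$. The only term with $|\nu|=0$ is the Adler--Moser polynomial $\Theta^{[N]}=\Theta_{(0,1,\dots,N-1)}$~\cite{AdM}. By Ref.~\cite{KO},
\begin{align}
\Theta^{[N]}(Z,-\tfrac43,0,\dots,0)=a_NY_N(Z),\qquad a_N=\prod_{j=1}^N\frac1{(2j-1)!!}, \label{YV}
\end{align}
where $Y_N$ is the real monic Yablonskii--Vorob'ev polynomial of degree $M$. The first ones are $Y_0=1$, $Y_1=Z$, $Y_2=Z^3+4$ and $Y_3=Z^6+20Z^3-80$. We use two published facts: all roots of $Y_N$ are simple~\cite{FOU}, and exactly $\lfloor(N+1)/2\rfloor$ of them are real~\cite{Rof}.

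Each $\alpha_j$ and $\beta_j$ is affine in $(x,t)$, and any monomial of weight $M$ other than $\alpha_1^M$ has at most $M-2$ factors. Therefore
\begin{align}
\tau_k=a_N^2(\alpha_1\beta_1)^M+(\text{a polynomial in $x,t$ of total degree at most } 2M-2). \label{lead}
\end{align}
In particular, $\tau_k$ has degree $2M$ in $x$, with a constant leading coefficient independent of $k$. For bounded $t$ its zeros are bounded, and $q\to1$ uniformly as $|x|\to\infty$.

We call Solution~\eref{sol} \emph{singular} at $t_0$ if some $Q_n$ has a pole there. The next lemma shows that zeros of the denominator are never harmless.

\begin{lemma}\label{L1}
Solution~\eref{sol} is singular at $t_0\in\mathbb R$ if and only if $\tau_0(n+\mi b,t_0)=0$ for some $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
A pole clearly requires a zero. Conversely, suppose that no $Q_n$ has a pole at $t_0$, so that no $\rho_n$ has one. Let $d_n\ge0$ be the order of vanishing of $\tau_0(n+\mi b,\cdot)$ at $t_0$. It is finite by Eq.~\eref{lead}, and it is zero for large $|n|$. Eq.~\eref{rhotau} gives $d_{n+1}+d_{n-1}\ge2d_n$. A convex sequence of finite support vanishes identically.
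\end{proof}

\section{Asymptotics, regularity and collapse on the plane-wave background}

In Parts A--C we assume $\cos3\varphi\ne0$, that is, $c\ne\sqrt3/2$. The remaining amplitude is discussed in Part D. We set
\begin{align*}
T=(-vt\cos3\varphi)^{1/3}\quad\text{(the real cube root)}.
\end{align*}
Implied constants may depend on $c$, $N$ and the fixed parameters. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

\vspace*{2mm}
\noindent\textbf{A. Soliton resolution at every order}

First, we locate the zeros of $\tau_k$ for large $|t|$. The rescaling is adapted from the work of Yang and Yang~\cite{YY21} on rogue waves with a large internal parameter.

\begin{lemma}\label{L2}
For $k=0,\pm1$ and large $|t|$, the zeros of $\tau_k(\cdot,t)$ are $x_{\zeta,k}(t)$ and $-x_{\zeta,-k}(t)^*$, where $\zeta$ runs over the roots of $Y_N$ and
\begin{align}
x_{\zeta,k}(t)=-vt+\frac{\zeta T-\gamma_1+2\mi ks}{2c}+O(T^{-1}). \label{zeros}
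\end{align}
The remainder is a convergent power series in $T^{-1}$. In particular, the mutual distances of the zeros of $\tau_k$ are at least a positive multiple of $|T|$.
\end{lemma}

\begin{proof}
Put $\xi=TZ$. In Eq.~\eref{times}, substitute
\begin{align*}
vt\pm\frac xj=\pm\frac{x+vt}{j}+\Big(1\mp\frac1j\Big)vt,\qquad x+vt=\frac{TZ-\gamma_1}{2c},\qquad vt=-\frac{T^3}{\cos3\varphi}.
\end{align*}
Then $T^{-j}\alpha_j$ and $t^{-j}\beta_j$ are polynomials in $Z$ and $T^{-1}$. Modulo $T^{-2}$, they are
\begin{align*}
(T^{-j}\alpha_j)_j\equiv\big(Z-2\mi ksT^{-1},-\tfrac43,0,\dots\big),\qquad (t^{-j}\beta_j)_j\equiv(4cv,0,0,\dots).
\end{align*}
By homogeneity, the term $\nu$ of Eq.~\eref{CB} carries the factor $(tT)^{M-|\nu|}$, and $(tT)^{-1}$ is a constant times $T^{-4}$. Hence Eq.~\eref{YV} gives
\begin{align}
\tau_k=a_N^2(4cv\,tT)^M\big[Y_N(Z-2\mi ksT^{-1})+T^{-2}P_k(Z,T^{-1})\big], \label{front}
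\end{align}
where $P_k$ is a polynomial. Each root $\zeta$ is simple, so the implicit function theorem yields a zero $Z=\zeta+2\mi ksT^{-1}+O(T^{-2})$ which is analytic in $T^{-1}$. This is Eq.~\eref{zeros}. Eq.~\eref{sym} supplies $M$ further zeros near $x=vt$. These $2M$ zeros are distinct, so there are no others.
\end{proof}

Since $\tau_0$ and $\tau_1$ have the same leading coefficient, it follows that
\begin{align}
q=\prod_{\zeta}\Big(1-\frac{2\mi s+O(T^{-1})}{\xi-\zeta T+O(T^{-1})}\Big)\Big(1-\frac{2\mi s+O(T^{-1})}{\eta-\zeta^*T+O(T^{-1})}\Big), \label{prod}
\end{align}
where the remainders do not depend on $x$.

\begin{theorem}\label{T2}
Let $b\neq0$. As $t\to\pm\infty$, uniformly in $n\in\mathbb Z$,
\begin{align}
Q_n=c\,\me^{2\mi c^2t}\bigg[1-\sum_{\zeta\in\mathbb R,\ Y_N(\zeta)=0}\Big(\frac{2\mi s}{\xi-\zeta T}+\frac{2\mi s}{\eta-\zeta T}\Big)\bigg]+O(|t|^{-1/3}), \label{res}
\end{align}
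where $\xi$ and $\eta$ are evaluated at $x=n+\mi b$.
\end{theorem}

\begin{proof}
We have $\Im\xi=-\Im\eta=2cb$. For large $|t|$, the denominators in Eq.~\eref{prod} therefore have modulus at least $c|b|$ when $\zeta$ is real, and at least a positive multiple of $|T|$ when it is not. By Lemma~\ref{L2}, for each $n$ all denominators except possibly one have modulus at least a fixed positive multiple of $|T|$. On expanding the product, the cross terms, the terms with nonreal $\zeta$ and the effect of the remainders are thus all $O(T^{-1})$.
\end{proof}

Hence $\lfloor(N+1)/2\rfloor$ solitons travel in each direction, along the curves $n=\mp[vt+(\gamma_1-\zeta T)/(2c)]$. The same formula holds at both ends of the time axis. With $y=\Re\xi-\zeta T$ for the upper sign and $y=\Re\eta-\zeta T$ for the lower sign, the intensity of a single soliton is
\begin{align*}
c^2\Big|1-\frac{2\mi s}{y\pm2\mi cb}\Big|^2=c^2\Big[1+\frac{4s(s\mp2cb)}{y^2+4c^2b^2}\Big].
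\end{align*}
Consequently, the five first-order patterns of Ref.~\cite{Xu17} are the only ones at any order (see Table~\ref{Table}).

\begin{table}[h]
\caption{\small Types of the asymptotic solitons for $b\ne0$ and any $N\ge1$, where $b_*=\frac12\tan\varphi$. ``Flat'' means that only the phase differs from the background. \label{Table}}
\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline Condition & All left-moving solitons & All right-moving solitons\\
\hline $|b|<b_*$ & antidark & antidark\\
\hline $b>b_*$ & dark & antidark\\
\hline $b<-b_*$ & antidark & dark\\
\hline $b=b_*$ & flat & antidark\\
\hline $b=-b_*$ & antidark & flat\\ \hline
\end{tabular}
\end{center}
\end{table}

\noindent\textbf{B. Global regularity on the lattice}

Second, we ask whether the solution survives the interaction. Fix arbitrary $\gamma_1,\dots,\gamma_{2N-1}$, and let $E$ be the set of $b\in\mathbb R$ for which Solution~\eref{sol} is singular at some real time.

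\begin{theorem}\label{T3}
For every $N\ge1$ the following statements hold.
\begin{enumerate}
\item[(i)] For all $b$ and $t$, the central amplitude is finite and $|Q_0(t)|\le1$.
\item[(ii)] Each compact subset of $\mathbb R\setminus\{0\}$ contains only finitely many points of $E$.
\item[(iii)] Solution~\eref{sol} is bounded on $\mathbb Z\times\mathbb R$ if and only if $b\notin E\cup\{0\}$.
\item[(iv)] If $c$ and all $\gamma_j$ are algebraic numbers, so are all points of $E$. In that case every transcendental $b$ gives a bounded solution.
\item[(v)] If $N\ge2$, then $\#(E\cap[1,B])\asymp B^3$ and $\#(E\cap[-B,-1])\asymp B^3$ as $B\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $x=\mi b$ and $k=0$ we have $\beta=\alpha^*$. Eq.~\eref{CB} gives $\tau_0(\mi b,t)=\sum_\nu|\Theta_\nu(\alpha)|^2\ge1$. By Eqs.~\eref{sym} and~\eref{rhotau},
\begin{align*}
1-|Q_0|^2=s^2|\tau_0(1+\mi b,t)|^2/\tau_0(\mi b,t)^2\ge0.
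\end{align*}

(ii) We first show that each site $n$ contributes only finitely many pairs $(b,t)\in\mathbb R^2$ with $\tau_0(n+\mi b,t)=0$. By the proof of (i), we may assume $n\ne0$. For such a pair, Eq.~\eref{sym} gives $\tau_0(-n+\mi b,t)=0$ as well. Thus $(x,t)=(n+\mi b,t)$ solves
\begin{align}
\tau_0(x,t)=\tau_0(x-2n,t)=0. \label{pair}
\end{align}
These two polynomials are coprime. Indeed, by Eq.~\eref{lead} a nonconstant common factor would have positive degree in $x$ and a constant leading coefficient. Then $\tau_0(\cdot,t)$ would have two zeros at distance $2|n|$ for every $t$, which contradicts Lemma~\ref{L2}. By B\'ezout's theorem, Eq.~\eref{pair} has at most $4M^2$ solutions in $\mathbb C^2$.

Now let $\delta\le|b|\le\delta^{-1}$. By Eq.~\eref{zeros}, the imaginary part of each zero tends to $0$ or to $\pm\infty$ as $t\to\pm\infty$. So the zeros with $\delta\le|\Im x|\le\delta^{-1}$ occur only for bounded $t$, and hence for bounded $x$. Only finitely many sites are involved, and Lemma~\ref{L1} gives (ii).

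(iii) Let $b\notin E\cup\{0\}$. For large $|t|$ the solution is bounded by Theorem~\ref{T2}. On a bounded time interval, each $Q_n$ is continuous and $q\to1$ uniformly as $|n|\to\infty$, so it is bounded there too.

Conversely, a singular solution is unbounded, and it remains to treat $b=0$. Take a real root $\zeta$ of $Y_N$. Then $\Im x_{\zeta,0}=O(T^{-1})$, while $\Re x_{\zeta,0}$ equals an integer $n$ at arbitrarily large times. At these sites and times, one denominator in Eq.~\eref{prod} is $O(T^{-1})$ and all the other factors tend to $1$. Thus the solution is either singular or unbounded.

(iv) The coefficients in Eq.~\eref{pair} are algebraic, and the system has finitely many solutions. Hence $x=n+\mi b$ is algebraic, and so is $b$. The last assertion follows from (iii).

(v) Since $M>\lfloor(N+1)/2\rfloor$, the polynomial $Y_N$ has a pair of nonreal conjugate roots. The series~\eref{zeros} may be differentiated. For nonreal $\zeta$ and large $|t|$, the real part of $x_{\zeta,0}$ is therefore monotone with derivative tending to $-v$. The imaginary part is strictly monotone, and its modulus is $\asymp|t|^{1/3}$. Each passage of the real part through an integer gives a point of $E$, and different passages along one such branch give different points. There are $\asymp B^3$ passages before $|\Im x_{\zeta,0}|$ reaches $B$. The conjugate roots provide both signs of $b$, which proves the lower bounds.

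For the upper bounds, there are finitely many such branches, and their mirror images give the same values of $b$. Real roots have $|\Im x_{\zeta,0}|<1$ for large $|t|$. A bounded time interval contributes finitely many points, by the proof of (ii).
\end{proof}

The first-order condition $b\ne0$ is therefore necessary for boundedness at every order, but it is sufficient only for $N=1$. Still, the admissible values of $b$ form an open set with countable complement. For example, $c=\frac12$, $\gamma_j=0$ and $b=\pi$ give a bounded solution for every $N$.

This regularity depends on the discreteness of the model. For $N\ge2$ and every large $|b|$, Eq.~\eref{prod} shows that a pole of $q$ crosses the line $\Im x=b$ at some time. The lattice solution stays bounded when these poles pass between the sites.

\vspace*{2mm}
\noindent\textbf{C. Collapse under perturbations of finite support}

Third, we consider stability. The vector field of Eq.~\eref{DNLS} is Lipschitz on bounded subsets of $\ell^\infty(\mathbb Z)$. Thus every bounded initial value has a unique maximal solution, and its supremum norm tends to infinity if its life span is finite. We regard the plane wave as the solution of order $N=0$, with $\tau_k=1$, $a_0=1$, $M=0$ and any $b\ne0$.

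\begin{theorem}\label{T4}
Let $Q$ be a solution~\eref{sol} of order $N\ge0$ which is bounded on $\mathbb Z\times\mathbb R$. There is a constant $C$ with the following property. For every sufficiently large $L$, there is a finitely supported sequence $W$ with
\begin{align}
|W_n|\le\frac{C}{L^2+n^2}\qquad(n\in\mathbb Z) \label{small}
\end{align}
such that the solution of Eq.~\eref{DNLS} with initial value $Q_n(0)+W_n$ blows up at a positive time not exceeding $CL^{3(2N+3)/(2N+2)}$.
\end{theorem}

By Eq.~\eref{small}, $\sum_n(1+|n|)^\sigma|W_n|=O(L^{\sigma-1})$ for $0\le\sigma<1$. The perturbations are thus arbitrarily small in all these weighted norms, and in every $\ell^p$ with $1\le p\le\infty$.

\begin{proof}
We approximate $Q$ by a solution of order $N+2$, steer one of its poles onto a site, and then show that the collapse survives a cutoff. Step 1 is a quantitative form, for the present equation, of the observation in Ref.~\cite{YY21} that a large parameter leaves a solution of lower order near the origin.

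\smallskip
\emph{Step 1: approximation at $t=0$.} Let $J=2N+3$, $\kappa=a_{N+2}/a_N$ and $\Lambda\in\mathbb R$. A tilde will mark the solution of order $N+2$ which has the same $b,\gamma_1,\dots,\gamma_{2N-1}$ as $Q$, together with
\begin{align*}
\gamma_{2N+1}=0,\qquad \gamma_J=(-1)^{N+1}\mi\kappa\Lambda.
\end{align*}
In $\tilde\Theta_\nu(\alpha)$, the variable $\alpha_J$ occurs only when $\nu_1=0$, and then only as an additive term in the entry $(N+2,1)$. The first row of the complementary minor is $(1,0,\dots,0)$ if $\nu_2=1$, and zero otherwise. Hence
\begin{align}
\tilde\Theta_\nu(\alpha)=\tilde\Theta_\nu(\alpha)\big|_{\Lambda=0}+\mi\kappa\Lambda\,\Theta_{(\nu_3-2,\dots,\nu_{N+2}-2)}(\alpha)\qquad\text{if }(\nu_1,\nu_2)=(0,1), \label{embed}
\end{align}
and the other $\tilde\Theta_\nu$ do not depend on $\Lambda$. The last determinant is zero if one of its indices exceeds $2N-1$. The same formula holds for $\beta$, with $-\Lambda$ in place of $\Lambda$.

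Set $t=0$, and let $[x^d]$ denote any polynomial in $x$ of degree at most $d$ which is independent of $\Lambda$. The polynomial $\Theta^{[N+2]}$ has weight $M+J$. Inserting Eq.~\eref{embed} into Eq.~\eref{CB} and counting degrees as for Eq.~\eref{lead}, we find
\begin{align*}
\tilde\tau_k={}&\kappa^2\Lambda^2\tau_k+\mi\kappa\Lambda\,a_Na_{N+2}(\alpha_1\beta_1)^M(\beta_1^J-\alpha_1^J)+a_{N+2}^2(\alpha_1\beta_1)^{M+J}\\
&+\Lambda\,[x^{2M+J-2}]+[x^{2M+2J-2}].
\end{align*}
Here $\alpha_1=w+u$ and $\beta_1=w-u$, where $u=2cx$ and $w=\gamma_1-2\mi ks$. Since $J$ is odd,
\begin{align*}
\beta_1^J-\alpha_1^J=-2u^J+[x^{J-2}],\qquad(\alpha_1\beta_1)^J=-u^{2J}+[x^{2J-2}].
\end{align*}
Using Eq.~\eref{lead} once more, we arrive at
\begin{align}
\tilde\tau_k=-\kappa^2(u^J+\mi\Lambda)^2\,\tau_k+\Lambda\,[x^{2M+J-2}]+[x^{2M+2J-2}]. \label{square}
\end{align}

Now let $x=n+\mi b$, and suppose that $|\Lambda|\asymp L^J$ with $L$ large. We have $|(2cn)^J+\mi\Lambda|\asymp(|n|+L)^J$ and $u^J-(2cn)^J=O((1+|n|)^{J-1})$. Hence $|u^J+\mi\Lambda|\asymp(|n|+L)^J$. Moreover, $|\tau_0|\asymp(1+|n|)^{2M}$ by Lemma~\ref{L1} and Eq.~\eref{lead}. Eq.~\eref{square} therefore gives
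\begin{align*}
\frac{\tilde\tau_k}{-\kappa^2(u^J+\mi\Lambda)^2\tau_0}=\frac{\tau_k}{\tau_0}+O\big((|n|+L)^{-2}\big)\qquad(k=0,1).
\end{align*}
Thus $\tilde\tau_0(n+\mi b,0)\ne0$ for all $n$, and
\begin{align}
|\tilde Q_n(0)-Q_n(0)|\le C/(L^2+n^2). \label{close}
\end{align}

\emph{Step 2: a pole hits a site.} Write $\Lambda=\lambda T^{J-1}$, with $\lambda$ in a bounded real interval, and repeat the proof of Lemma~\ref{L2} at order $N+2$. The only changes are that $T^{-J}\alpha_J$ gains the term $(-1)^{N+1}\mi\kappa\lambda T^{-1}$, and $t^{-J}\beta_J$ gains a multiple of $\lambda T^{-2J-1}$. By Eqs.~\eref{YV} and~\eref{embed},
\begin{align*}
\tilde\tau_0=a_{N+2}^2(4cv\,tT)^{M+J}\big[Y_{N+2}(Z)+\mi\lambda T^{-1}Y_N(Z)+T^{-2}P(Z,\lambda,T^{-1})\big],
\end{align*}
where $P$ is a polynomial. For large $t$, the zeros of $\tilde\tau_0$ are therefore $x_\zeta$ and $-x_\zeta^*$, where $\zeta$ runs over the roots of $Y_{N+2}$ and
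\begin{align}
x_\zeta=-vt+\frac{\zeta T-\gamma_1-\mi\lambda g_\zeta}{2c}+T^{-1}H_\zeta(\lambda,T^{-1}),\qquad g_\zeta=\frac{Y_N(\zeta)}{Y_{N+2}'(\zeta)}. \label{steer}
\end{align}
The functions $H_\zeta$ are analytic for bounded $\lambda$ and small $T^{-1}$.

The polynomial $Y_{N+2}$ has one more real root than $Y_N$. So we can fix a real root $\zeta$ for which $g_\zeta$ is real and nonzero. By the implicit function theorem, the equation $\Im x_\zeta=b$ has, for large $t$, a continuous real solution
\begin{align*}
\lambda(t)=-2cb/g_\zeta+O(T^{-1}).
\end{align*}
Its limit is nonzero, because $b\ne0$ by Theorem~\ref{T3}(iii). Along this solution, $\Re x_\zeta=-vt+O(T)$ is continuous. Hence for each large $L$ there is a time $t_0\in[L^{3J/(J-1)},2L^{3J/(J-1)}]$ at which $\Re x_\zeta$ is an integer $n_0$. We now fix $\Lambda=\lambda(t_0)T(t_0)^{J-1}$. Then $|\Lambda|\asymp L^J$, so Eq.~\eref{close} holds, and $\tilde\tau_0(n_0+\mi b,t_0)=0$.

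With $\Lambda$ fixed, $\lambda=\Lambda T^{1-J}$ has derivative $O(t_0^{-1})$ near $t_0$. By Eq.~\eref{steer}, all zeros of $\tilde\tau_0(\cdot,t)$ are then simple, their mutual distances exceed $2$, and their velocities are $\pm v+O(t_0^{-2/3})$. In particular, their real parts are strictly monotone near $t_0$.

Replace $b$ in $\tilde Q$ by a variable $b'$, and let $D$ be the closed disc of radius $\delta<1$ about $(b,t_0)$ in the $(b',t)$-plane. For small $\delta$, no function $\tilde\tau_0(n+\mi b',t)$ with $n\in\mathbb Z$ vanishes in $D$ away from the center. Those with $n=n_0\pm1$ do not vanish in $D$ at all. The one with $n=n_0$ is a nonvanishing multiple of $n_0+\mi b'-x_\zeta(t)$, which has a nonzero Jacobian as a map of $(b',t)$ into $\mathbb C$. Eq.~\eref{rhotau} now shows that
\begin{align}
\text{all $\tilde\rho_n$ are finite and nonzero on $\partial D$, and $\tilde\rho_{n_0}$ has winding number $\pm2$ along $\partial D$.} \label{wind}
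\end{align}

Put $I=[b-\delta,b+\delta]$ and $t_1=t_0+\delta$. The rational function $\tilde q(x,0)$ tends to $1$ at infinity, so its derivative is $O(x^{-2})$. After decreasing $\delta$, we may therefore assume for all $b'\in I$ that $\tilde\tau_0(n+\mi b',0)\ne0$ for all $n$, and that Eq.~\eref{close} holds with $2C$ in place of $C$.

\smallskip
\emph{Step 3: the cutoff.} For $m\ge|n_0|$ and $b'\in I$, let $Q^{(m)}(t;b')$ be the solution of Eq.~\eref{DNLS} with
\begin{align*}
Q_n^{(m)}(0;b')=\tilde Q_n(0;b')\ \ (|n|\le m),\qquad Q_n^{(m)}(0;b')=Q_n(0)\ \ (|n|>m).
\end{align*}
These data differ from $Q(0)$ by finitely supported sequences which obey Eq.~\eref{small}. As $m\to\infty$, they converge to $\tilde Q(0;b')$ in $\ell^\infty$, uniformly in $b'$. It suffices to show that one of these solutions fails to exist on $[0,t_1]$. Suppose, on the contrary, that all of them exist there.

Continuous dependence cannot be applied directly, since $\tilde Q$ has poles. We pass to variables in which the poles are invisible. Choose an integer $K>|n_0|$ so large that $\tilde\tau_0(x,t)\ne0$ for $|\Re x|\ge K$ and $0\le t\le t_1$. Consider the transfer matrix $S=U_KU_{K-1}\cdots U_{-K}$. By Eq.~\eref{Lax},
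\begin{align}
\dot S=V_{K+1}S-SV_{-K}. \label{block}
\end{align}
The matrix $S$ is a Laurent polynomial in $z$ of degree at most $2K+1$. The coefficients of $z^{2K}$ and $z^{-2K}$ in $S_{12}$ are $Q_{-K}$ and $Q_K$, respectively. In $S_{21}$ they are $R_K$ and $R_{-K}$.

Read off these four quantities from $S$, and discard the powers $z^j$ with $|j|>2K+1$ on the right-hand side of Eq.~\eref{block}. Together with System~\eref{AL} for $|n|>K$, this gives a closed differential equation with a polynomial vector field. Its phase space is the Banach space of triples
\begin{align*}
X=\big(S,\ (Q_n)_{|n|>K},\ (R_n)_{|n|>K}\big),
\end{align*}
in which $S$ is a matrix Laurent polynomial of degree at most $2K+1$ and the two sequences are bounded. Every bounded solution of System~\eref{AL} gives a solution $X$ of this equation.

The triple $\tilde X(t;b')$ belonging to $\tilde Q$ solves it on the whole of $[0,t_1]$. Indeed, the components with $|n|\ge K$ are regular there, and they and their time derivatives are bounded uniformly in $n$. The matrix $\tilde S$ is meromorphic in $t$ and satisfies the linear equation~\eref{block}, whose coefficients involve only these regular components. It is regular at $t=0$, so it has no poles on $[0,t_1]$. Continuous dependence for the closed equation now gives
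\begin{align*}
X^{(m)}(t;b')\to\tilde X(t;b')\quad\text{uniformly for }(b',t)\in I\times[0,t_1].
\end{align*}

The interior amplitudes are recovered from $S$ by layer stripping, as in the Schur algorithm. One reads off $Q_K$ and $R_K$, multiplies on the left by $U_K^{-1}$, and repeats this with the shorter product. Since $\det U_n=\rho_n$, the procedure is continuous wherever all $\rho_n$ with $|n|\le K$ are nonzero. By~\eref{wind}, it follows that $\rho^{(m)}_{n_0}\to\tilde\rho_{n_0}$ uniformly on $\partial D$. Hence $\rho^{(m)}_{n_0}$ has winding number $\pm2$ along $\partial D$ for large $m$.

On the other hand, $\rho_{n_0}^{(m)}$ is continuous on $I\times[0,t_1]$. At $t=0$ it equals $\tilde\rho_{n_0}\ne0$, and by the linear equation~\eref{rho} it cannot vanish later. So it has no zero in $D$, and its winding number is $0$. This contradiction proves the theorem, since $t_1=O(L^{3J/(J-1)})$.
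\end{proof}

\vspace*{2mm}
\noindent\textbf{D. The critical amplitude $c=\sqrt3/2$}

Finally, let $\varphi=\pi/6$. Theorem~\ref{T1} and Lemma~\ref{L1} remain valid, but the dynamics changes, because $\alpha_3=\gamma_3-2\mi k/3$ no longer depends on $x$ or $t$. For $N=2$, fixed $\xi$ with $\xi^3\ne3\gamma_3$, and $|t|\to\infty$, Eq.~\eref{N2} gives
\begin{align*}
q\to\frac{(\xi-\mi)^3-3\gamma_3+2\mi}{\xi^3-3\gamma_3}.
\end{align*}
The three poles travel together as a rigid wave, instead of separating like $t^{1/3}$. Some restriction on $c$ in Part A is thus unavoidable.

For $N=1$ and $b\ne0$, however, Theorem~\ref{T4} still holds, with the time bound $CL^{25/4}$. Steps 1 and 3 do not use the condition on $c$. In Step 2, take $T^5=-\frac85vt\cos5\varphi$ and $\Lambda=\lambda T^4$, so that
\begin{align*}
T^{-3}\alpha_3=O(T^{-3}),\qquad T^{-5}\alpha_5=-1+\mi\kappa\lambda T^{-1}+O(T^{-4}).
\end{align*}
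Since $\Theta^{[3]}=\frac1{45}\alpha_1^6-\frac13\alpha_1^3\alpha_3-\alpha_3^2+\alpha_1\alpha_5$, Eq.~\eref{steer} holds with $Z^6-45Z$ in place of $Y_3$. This polynomial has simple roots, and its real root $45^{1/5}$ is not a root of $Y_1=Z$. The rest of Step 2 applies with $t_0\asymp L^{25/4}$ and velocities $\pm v+O(t_0^{-4/5})$. Hence every nonsingular rational soliton of Ref.~\cite{Xu17} is unstable by collapse, at every amplitude $0<c<1$.

\section{Concluding remarks}

We have extended the regularity and interaction analysis of the rational solitons of Eq.~\eref{DNLS} from the first order to all orders, and have answered the question of their stability in the negative. The two conclusions have a common origin in the motion of the complex poles. A pole that crosses the line $\Im x=b$ usually misses the sites, which makes bounded solutions generic within the rational family. Yet one real parameter suffices to steer a pole onto a site, and a winding number protects this event against a cutoff of the data.

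Some questions remain. At $c=\sqrt3/2$ we have not obtained results for general order. We do not claim that the collapse time in Theorem~\ref{T4} is optimal. The support of $W$ is allowed to depend on $L$, and it would be interesting to know whether perturbations of a fixed finite set of sites are enough.

\section*{Appendix A: Proof of the bilinear equations~\eref{bil}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The equations are special cases of the Fay identity for Gram determinants~\cite{Miwa,Hirota}, which we derive in the form needed here. Regard the determinant~\eref{tau} as a function $\mathcal T=\det G$ of independent variables $\alpha$ and $\beta$. The entry $G_{lm}$ is the coefficient of $p^{2l-1}w^{2m-1}$ in
\begin{align*}
\frac{A(p)B(w)}{1-pw},\qquad A=\exp\sum_{j\ \mathrm{odd}}\alpha_jp^j,\quad B=\exp\sum_{j\ \mathrm{odd}}\beta_jw^j.
\end{align*}
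For $u\ne0$, let $[u]$ denote the shift $\alpha_j\to\alpha_j+u^j/j$, $\beta_j\to\beta_j-u^{-j}/j$. Since $j$ is odd, $[-u]=-[u]$. We write $\mathcal T\{\cdot\}$ for the shifted determinant.

Multiplying $A$ or $B$ by an even series with constant term $1$ acts on $G$ by unitriangular row or column operations. Therefore multiplying $AB$ by
\begin{align*}
\chi(u,u')=\frac{(1-u'p)(u-w)}{(1-up)(u'-w)}
\end{align*}
turns $\mathcal T$ into $(u/u')^N\mathcal T\{[u]-[u']\}$. For $r=1,2$ and distinct nonzero points $u_i,u_i'$, we have
\begin{align}
\frac{\prod_{i=1}^r\chi(u_i,u_i')-1}{1-pw}=\sum_{i,j=1}^r\frac{(\Gamma^{-1})_{ij}}{(1-u_ip)(u_j'-w)},\qquad \Gamma_{ji}=\frac1{u_i-u_j'}. \label{A1}
\end{align}
Indeed, $\chi=1$ when $pw=1$, so the left-hand side has such a partial fraction expansion with some coefficient matrix. Setting $w=u_1,\dots,u_r$ identifies this matrix as $\Gamma^{-1}$.

By Eq.~\eref{A1}, the multiplication changes $G$ into $G+F\Gamma^{-1}F'^{\,\mathrm T}$. Here the columns of $F$ and $F'$ consist of the first $N$ odd Taylor coefficients of $A/(1-u_ip)$ and $B/(u_j'-w)$, respectively. For invertible $G$, the new determinant is
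\begin{align*}
\mathcal T\,\det\big(\Gamma+F'^{\,\mathrm T}G^{-1}F\big)/\det\Gamma.
\end{align*}
The $(j,i)$ entry of $\Gamma+F'^{\,\mathrm T}G^{-1}F$ involves only the points $u_i$ and $u_j'$, so it is determined by the case $r=1$. Inserting these entries into the case $r=2$, and canceling the powers of $u_i$ and $u_j'$, gives
\begin{align}
\det\Big(\frac1{u_i-u_j'}\Big)\,\mathcal T\;\mathcal T\{[u_1]+[u_2]-[u_1']-[u_2']\}=\det\Big(\frac{\mathcal T\{[u_i]-[u_j']\}}{u_i-u_j'}\Big)_{1\le i,j\le2}. \label{A2}
\end{align}
Both sides are polynomials in $\alpha$ and $\beta$, so this holds for all $G$.

Let $\omega=\me^{-\mi\varphi}$, so that $\omega+\omega^*=2c$ and $\omega-\omega^*=-2\mi s$. By Eq.~\eref{times}, the shift $x\to x+1$ is $[\omega]+[\omega^*]$, and the shift $k\to k+1$ is $[\omega]-[\omega^*]$. Moreover,
\begin{align*}
\partial_t=v(\partial_\omega+\partial_{\omega^*}),\qquad\text{where}\quad\partial_u=\sum_{j\ \mathrm{odd}}\big(u^j\partial_{\alpha_j}+u^{-j}\partial_{\beta_j}\big)=-\partial_{-u}.
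\end{align*}
With $(u_1,u_2,u_1',u_2')=(\omega,-\omega,\omega^*,-\omega^*)$, Eq.~\eref{A2} becomes
\begin{align*}
\Big(\frac1{4s^2}+\frac1{4c^2}\Big)\tau_k^2=\frac{\tau_{k+1}\tau_{k-1}}{4s^2}+\frac{\tau_k(x+1)\tau_k(x-1)}{4c^2},
\end{align*}
which is Eq.~\eref{bila}.

Next, take $u_1=\omega$, $u_1'=\omega^*$ and $u_2=u$, and let $u_2'\to u$. With $f=\tau_k$ and $g=\tau_{k+1}$, the limit of Eq.~\eref{A2} is
\begin{align*}
f\,\partial_ug-g\,\partial_uf=\frac{u(\omega-\omega^*)}{(\omega-u)(u-\omega^*)}\Big(fg-\mathcal T\{[\omega]-[u]\}\,\mathcal T\{[u]-[\omega^*]\}\Big).
\end{align*}
The choices $u=-\omega$ and $u=-\omega^*$ give, respectively,
\begin{align*}
f\,\partial_\omega g-g\,\partial_\omega f&=-\frac{\mi s}{2c}\big[g(x+1)f(x-1)-fg\big],\\
f\,\partial_{\omega^*}g-g\,\partial_{\omega^*}f&=-\frac{\mi s}{2c}\big[g(x-1)f(x+1)-fg\big].
\end{align*}
Adding them and multiplying by $\mi v=2\mi sc$ yields Eq.~\eref{bilb}.

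\end{document}
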